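\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\dd}{{\rm d}}
\newcommand{\e}[1]{\,{\rm e}^{#1}}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\nnorm}[1]{|\!|\!| #1 |\!|\!|}
\newcommand{\caA}{{\mathcal A}}
\newcommand{\caB}{{\mathcal B}}
\newcommand{\caE}{{\mathcal E}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\caG}{{\mathcal G}}
\newcommand{\caK}{{\mathcal K}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Uniqueness of KMS States without Exponential Weights]{Uniqueness of KMS States of Quantum Lattice Systems without Exponential Weights}
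\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Uniqueness of the KMS state is proved for quantum lattice systems whose interaction satisfies $\beta \sup_x \sum_{X \ni x,\, |X| \geq 2} |X|^2 \|\Phi_X\| \leq 1/25$. Earlier general criteria involve a weight that is exponential in $|X|$. The on-site terms and the local dimensions are arbitrary. A second criterion contains those of Fr\"ohlich and Ueltschi and of Drago, Pettinari and van de Ven; for interactions among at most $k$ sites, it depends on $k$ in the same way as Dobrushin's classical condition. Finally, it is shown that no weight $|X|^p$ with $p<1/2$ can guarantee uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

A classical lattice system with interaction $\Phi$ has a single Gibbs state at inverse temperature $\beta$ whenever
\be
\label{Dob}
\beta \sup_x \sum_{X \ni x} (|X|-1) \, \|\Phi_X\| < 1.
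\ee
This is Dobrushin's theorem \cite{Dob} in the form given by Simon \cite{Sim}. It ignores on-site terms and the size of the spin space, and the constant $1$ is optimal. The general results for quantum systems \cite{BR,FU,DPV1,DPV2} are much weaker. They require $\|\Phi_X\|$ to decay \textit{exponentially} in the number of sites of $X$, and they restrict the on-site terms.

In this note we prove uniqueness of the KMS state, for arbitrary on-site terms and local dimensions, under either of two conditions: (i) smallness of the interaction with the \textit{polynomial} weight $|X|^2$; or (ii) smallness with a weight $r^{|X|-1}$, for any $r>1$, with a constant that improves on \cite{FU,DPV2}. The first result is the main one. We also show: (iii) that the exponent $2$ cannot be lowered below $1/2$.

One would like to know that \eqref{Dob} itself implies uniqueness for quantum systems. We have not been able to prove or to disprove this. Result (i) misses it by one power of $|X|$ and by a constant. For interactions in which all terms couple the same number of sites, result (ii) misses it only by a factor $7$.

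\section{Criteria for uniqueness of the KMS state}

The known proofs of uniqueness turn the KMS condition into a linear equation, by expanding the evolution in imaginary time; see \cite[Section 6.2]{BR}. For $N$ states per site, Fr\"ohlich and Ueltschi \cite{FU} obtained in this way the condition
\be
\label{FU}
\beta \sup_x \sum_{X \ni x} (N+1)^{|X|} \|\Phi_X\| < \frac1{2N}.
\ee
Drago, Pettinari and van de Ven \cite{DPV2} removed the dependence on $N$. They assume that, for some $\varepsilon>0$,
\be
\label{DPV}
\beta \sup_x \sum_{X \ni x,\, |X|\geq2} (3\e{\varepsilon})^{|X|-1} \|\Phi_X\| < \frac{\varepsilon}{6(1+\e{\varepsilon})},
\ee
with a further weight $\exp(2\beta\sum_{y \in X}\|\Phi_{\{y\}}\|)$ unless the on-site terms commute with the others. Exponential weights are natural for convergent expansions, since analyticity fails without them even in classical systems \cite{DM}.

Another line of work concerns dissipative evolutions that preserve the Gibbs state of a finite system \cite{MZ,CKG,DLL}. Fast convergence at high temperatures is known under geometric assumptions \cite{RSA,BLMT}, also with arbitrary on-site terms \cite{BMT,RS}. Without geometry, it is known for two-body interactions of qubits \cite{BDP}, and for $k$-body interactions when $\beta$ is exponentially small in $k$ \cite{Ber}. Wesle \cite{Wes} used the evolution of \cite{RS} to prove uniqueness of the KMS state of a nearest-neighbor model, uniformly in the external field. Our main proof belongs to this line.

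Let $\Gamma$ be a countable set, for instance $\bbZ^d$; no distance on $\Gamma$ will be used. The site $x$ carries the Hilbert space $\bbC^{N_x}$, where $N_x<\infty$ may depend on $x$. For finite $X \subset \Gamma$, we write $\caA_X$ for the algebra of operators on $\otimes_{x\in X}\bbC^{N_x}$, and $\caA$ for the norm closure of the union of these algebras. An interaction is a family of self-adjoint operators $\Phi_X \in \caA_X$. The Hamiltonian and the time evolution in a finite domain $\Lambda$ are
\be
H_\Lambda = \sum_{X \subset \Lambda} \Phi_X, \qquad \alpha_t^\Lambda(A) = \e{\ii t H_\Lambda} A \e{-\ii t H_\Lambda}.
\ee
We set $\varphi_X = \|\Phi_X\|$ if $|X| \geq 2$, and $\varphi_X = 0$ otherwise, and we define
\be
J_p = \sup_{x\in\Gamma} \sum_{X \ni x} |X|^p \varphi_X.
\ee
Notice that the on-site terms $\Phi_{\{x\}}$ do not contribute. They need not be bounded in $x$.

If $J_1<\infty$, the evolutions $\alpha_t^\Lambda$ converge to a strongly continuous group of automorphisms $\alpha_t$ of $\caA$ (Lemma \ref{lem dyn}). A state $\rho$ is a \textit{KMS state at inverse temperature} $\beta$ if, for all $A,B\in\caA$, there is a bounded continuous function $F$ on the strip $0 \leq \operatorname{Im} z \leq \beta$, analytic in the interior, such that
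\be
\label{KMS}
F(t) = \rho\bigl(A\,\alpha_t(B)\bigr), \qquad F(t+\ii\beta) = \rho\bigl(\alpha_t(B)\,A\bigr) \qquad (t\in\bbR).
\ee
Limit points of finite-volume Gibbs states have this property \cite[Propositions 5.3.25 and 6.2.15]{BR}, so only uniqueness is at issue.

\begin{theorem}
\label{thm main}
If
\[
\beta J_2 \leq \tfrac1{25},
\]
then there is exactly one KMS state at inverse temperature $\beta$.
\end{theorem}

As an example, take $\Gamma=\bbZ^d$ and an interaction with a term of norm $L^{-q}$ on each cube of side $L$. Then $J_2<\infty$ for $q>3d+1$, and the KMS state is unique at high temperatures. The sums in \eqref{FU} and \eqref{DPV} diverge for this interaction. For $d\geq2$, they diverge even if $L^{-q}$ is replaced by $\e{-L}$.

When the interaction does decay exponentially in $|X|$, the next theorem gives better constants.

\begin{theorem}
\label{thm exp}
If there exists $r>1$ such that
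\[
\beta \sup_{x\in\Gamma} \sum_{X \ni x} r^{|X|-1} \varphi_X < \log\frac{2r}{r+1},
\]
then there is exactly one KMS state at inverse temperature $\beta$.
\end{theorem}

For $r\geq2$, the right side is at least $\log\frac43>\frac14$. So each of \eqref{FU} and \eqref{DPV} implies this hypothesis, with $r=N+1$ and $r = 3\e{\varepsilon}$ respectively.

\begin{corollary}
\label{cor k}
Assume that $\Phi_X=0$ for $|X|>k$, where $k \geq 2$, and that
\[
\beta \, (k-1) J_0 \leq \tfrac17.
\]
Then there is exactly one KMS state at inverse temperature $\beta$.
\end{corollary}

\begin{proof}
Take $r = 2^{1/(k-1)}$. The left side in Theorem \ref{thm exp} is at most $2\beta J_0$. The right side is a concave function of $\log r$ that vanishes at $r=1$, so it is at least $\frac1{k-1}\log\frac43$. Finally, $\log\frac43>\frac27$.
\end{proof}

For two-body interactions we thus need $\beta J_0\leq\frac17$. Condition \eqref{FU} needs $\beta J_0<\frac1{36}$ at best, and \eqref{DPV} needs $\beta J_0<\frac1{150}$ at best.

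Theorem \ref{thm main} is proved in Sect.\ \ref{sec diss}, after the estimates of Sect.\ \ref{sec comm}. We attach to each site a dissipative evolution that preserves all KMS states, and we show that these evolutions together reduce the oscillations of observables. Only real times occur. The estimate that removes the exponential weight is a bound on double commutators, summed over the sites, which does not decompose evolved operators into local terms. Theorem \ref{thm exp} is proved in Sect.\ \ref{sec exp}. From now on we replace $\Phi$ by $\beta\Phi$ and take $\beta=1$.

\section{Commutator estimates for the time evolution}
\label{sec comm}

We measure the dependence of a local observable $O$ on the site $y$, and on all sites, by
\be
\delta_y(O) = \sup\bigl\{ \|[A,O]\| : A \in \caA_{\{y\}},\ \|A\|\leq1 \bigr\}, \qquad \nnorm{O} = \sum_{y\in\Gamma}\delta_y(O).
\ee
Let $\tau_X$ be the normalized partial trace over $X$. The map $\tau_{\{y\}}$ is an average of conjugations by unitaries of $\caA_{\{y\}}$, so a telescopic sum gives
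\be
\label{tele}
\|O-\tau_X(O)\| \leq \sum_{z\in X}\delta_z(O).
\ee
Let $\caB_X$ be the set of finite columns $B$ with entries in $\caA_X$ and with $\|B\|^2 = \|B^*B\| \leq1$. Commutators and automorphisms act on columns entry by entry. Since $\tau_X(O)$ commutes with $\caA_X$,
\be
\label{comm0}
\|[O,B]\| \leq 2\sum_{z\in X}\delta_z(O) \qquad \text{for all } B\in\caB_X.
\ee

We fix a finite domain $\Lambda$, an observable $O\in\caA_\Lambda$, and operators $A_y\in\caA_{\{y\}}$ with $\|A_y\|\leq1$, for $y\in\Lambda$. We write $\ell = \nnorm O$, $\partial_y = [A_y,\cdot]$ and $\partial = [O,\cdot]$. For $X\subset\Lambda$, let
\be
\begin{split}
a_X(t) &= \sup_{B\in\caB_X} \sum_{y} \|\partial_y \alpha^\Lambda_t(B)\|, \qquad b_X(t) = \sup_{B\in\caB_X} \|\partial \alpha^\Lambda_t(B)\|, \\
c_X(t) &= \sup_{B\in\caB_X} \sum_{y} \|\partial\partial_y \alpha^\Lambda_t(B)\|.
\end{split}
\ee
These are continuous functions of $t$. The symmetric matrix $\mathsf M_{xz} = \sum_{Y\ni x,z}\varphi_Y$, $x,z\in\Gamma$, has row sums at most $J_1$. The vector $d(t) = \e{2t\mathsf M}\delta(O)$ therefore satisfies
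\be
\sum_z d_z(t) \leq \e{2J_1t}\ell \qquad (t\geq0).
\ee
The first two bounds below are of Lieb--Robinson type \cite{LR}.

\begin{lemma}
\label{lem abc}
Assume that $J_1<\infty$. For $t\geq0$,
\[
a_X(t) \leq 2|X|\e{2J_1t}, \qquad b_X(t) \leq 2\sum_{z\in X}d_z(t).
\]
If $J=J_2$ is finite, then also
\[
\sum_{X\subset\Lambda}|X|\,\varphi_X\, c_X(t) \leq J\ell \bigl(8\e{2Jt}-4\e{Jt}\bigr).
\]
The same bounds hold with $-t$ on the left sides, and they remain true if some terms of $H_\Lambda$ are replaced by $0$.
\end{lemma}

\begin{proof}
We only use that $\|\Phi_Y\|\leq\varphi_Y$ for $|Y|\geq2$, so the last sentence will need no separate argument. Let $\alpha^0_t$ be the evolution generated by the on-site terms. It maps $\caB_X$ onto itself. For $B\in\caB_X$, the column $B(t) = \alpha^\Lambda_t\alpha^0_{-t}(B)$ satisfies
\be
\label{ode}
B'(t) = \ii\,[V(t),B(t)], \qquad V(t) = \sum_{Y\subset\Lambda,\ |Y|\geq2,\ Y\cap X\neq\emptyset}\alpha^\Lambda_t(\Phi_Y).
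\ee
If $C' = \ii[V,C]+R$ with $V$ self-adjoint, then $\|C(t)\|\leq\|C(0)\|+\int_0^t\|R\|$. We apply the derivations $\partial_y$, $\partial$ to \eqref{ode} and use the Leibniz rule. Since $\|B(t)\|\leq1$, we get
\be
\label{leib}
\begin{split}
\|\partial_yB(t)\| &\leq \|\partial_yB\| + 2\int_0^t\|\partial_yV\|, \qquad \|\partial B(t)\| \leq \|\partial B\| + 2\int_0^t\|\partial V\|, \\
\|\partial\partial_yB(t)\| &\leq \|\partial\partial_yB\| + 2\int_0^t\Bigl(\|\partial\partial_yV\| + \|\partial_yV\|\,\|\partial B(\cdot)\| + \|\partial V\|\,\|\partial_yB(\cdot)\|\Bigr).
\end{split}
\ee
For a function $f$ of subsets of $\Lambda$, let $(\caT f)_X = \sum_{Y\cap X\neq\emptyset}\varphi_Yf_Y$. The column $\partial_yB$ vanishes if $y\notin X$, and it belongs to $2\caB_X$ otherwise. So \eqref{comm0} and \eqref{leib} give
\be
\label{system}
\begin{split}
a_X(t) &\leq 2|X| + 2\int_0^t(\caT a)_X, \qquad b_X(t) \leq 2\sum_{z\in X}\delta_z(O) + 2\int_0^t(\caT b)_X, \\
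c_X(t) &\leq 4|X|\sum_{z\in X}\delta_z(O) + 2\int_0^t\Bigl((\caT c)_X + b_X(\caT a)_X + a_X(\caT b)_X\Bigr).
\end{split}
\ee
The first line consists of two finite linear systems with nonnegative coefficients. The claimed bounds on $a$ and $b$ are supersolutions, because
\[
\sum_{Y\cap X\neq\emptyset}\varphi_Y|Y| \leq J_1|X|, \qquad \sum_{Y\cap X\neq\emptyset}\varphi_Y\sum_{z\in Y}d_z \leq \sum_{x\in X}(\mathsf Md)_x.
\]
These two bounds follow from Gronwall's lemma.

Now let $\eta = \e{Jt}$. We have $J_1\leq J/2$ and $J_0\leq J/4$, since $\varphi_X\neq0$ requires $|X|\geq2$. The bounds on $a$ and $b$ imply
\be
\label{sums}
\begin{split}
&a_X\leq2|X|\eta, \qquad (\caT a)_X \leq J|X|\eta, \qquad \sum_xb_{\{x\}}\leq2\eta\ell, \\
&\sum_X|X|\varphi_Xb_X \leq J\eta\ell, \qquad \sum_X|X|^2\varphi_Xb_X\leq2J\eta\ell.
\end{split}
\ee
For $f\geq0$, an exchange of sums shows that
\be
\label{exchange}
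\sum_X|X|^p\varphi_X(\caT f)_X \leq J_p\sum_Y|Y|\varphi_Yf_Y, \qquad \sum_x(\caT f)_{\{x\}} = \sum_Y|Y|\varphi_Yf_Y.
\ee
Let $\Sigma(t) = \sum_X|X|\varphi_Xc_X(t)$. We multiply the last inequality of \eqref{system} by $|X|\varphi_X$ and sum over $X$. The initial term gives at most $4J\ell$. By \eqref{sums} and \eqref{exchange}, the three terms of the integrand give at most $\frac12J\Sigma$, $2J^2\eta^2\ell$ and $2J^2\eta^2\ell$. Hence
\be
\Sigma(t) \leq 4J\ell + \int_0^t\bigl(J\Sigma + 8J^2\eta^2\ell\bigr).
\ee
The function $J\ell(8\eta^2-4\eta)$ satisfies this with equality, and Gronwall's lemma applies again.
\end{proof}

\begin{lemma}
\label{lem dyn}
If $J_1<\infty$, then $\alpha_t^\Lambda(A)$ converges in norm as $\Lambda\nearrow\Gamma$, for every $A\in\caA$, uniformly for bounded $t$.
\end{lemma}

\begin{proof}
It is enough to treat a local observable $A=O$. Let $\Lambda\subset\Lambda'$ contain its support. We apply Lemma \ref{lem abc} in $\Lambda'$, with all terms not contained in $\Lambda$ replaced by $0$. For $|X|\geq2$ and $|v|\leq|t|$, it gives
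\[
\|[\Phi_X,\alpha_v^\Lambda(O)]\| = \|[O,\alpha_{-v}^\Lambda(\Phi_X)]\| \leq 2\varphi_X\sum_{z\in X}d_z(|t|).
\]
On-site terms outside $\Lambda$ commute with $\alpha_v^\Lambda(O)$. By Duhamel's formula,
\be
\|\alpha_t^{\Lambda'}(O)-\alpha_t^\Lambda(O)\| \leq 2|t|\sum_{X\not\subset\Lambda}\varphi_X\sum_{z\in X}d_z(|t|).
\ee
This is the tail of a convergent series, as the sum over all $X$ is at most $J_0\sum_zd_z(|t|)$.
\end{proof}

We shall need the following consequences of Lemma \ref{lem abc} for single-site operators.

\begin{lemma}
\label{lem K}
Let $J=J_2<\infty$. For $x\in\Lambda$, let $K_x\in\caB_{\{x\}}$ and $K_x(t) = \alpha^\Lambda_t\alpha^0_{-t}(K_x)$. Then, for all $t\in\bbR$,
\begin{itemize}
\item[(a)] $\sum_{y\neq x}\|\partial_yK_x(t)\| \leq 2J|t|\e{J|t|}$ for each $x$;
\item[(b)] $\sum_x\|\partial K_x(t)\| \leq 2\e{J|t|}\ell$;
\item[(c)] $\sum_x\sum_{y\neq x}\|\partial\partial_yK_x(t)\| \leq 12J|t|\e{3J|t|}\ell$;
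\item[(d)] $\|K_x(t)-K_x\| \leq \frac12J|t|$ for each $x$;
\item[(e)] $\sum_x\|\partial(K_x(t)-K_x)\| \leq 3J|t|\e{J|t|}\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
We can assume that $t\geq0$. We use \eqref{ode} and \eqref{leib} with $X=\{x\}$, noting that $\partial_yK_x=0$ for $y\neq x$. The sum in (a) is at most $2\int_0^tJ\eta = 2(\e{Jt}-1)$, which implies the claim. Item (b) is contained in \eqref{sums}. By \eqref{sums}, \eqref{exchange} and the bound just obtained, the sum in (c) is at most
\[
2\int_0^t\Bigl(\Sigma + J\eta\cdot2\eta\ell + J\eta\ell\cdot2(\eta-1)\Bigr) \leq 12J\ell\int_0^t\eta\,(2\eta-1),
\]
and $2\eta-1\leq\eta^2$. Item (d) follows from $\|V\|\leq J_0\leq J/4$. For (e), observe that the derivative of $\partial K_x(t)$ has norm at most $2(\caT b)_{\{x\}}+2J_0b_{\{x\}}$. The sum of these quantities over $x$ is at most $3J\eta\ell$.
\end{proof}

\section{Uniqueness due to dissipation}
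\label{sec diss}

We now construct a substitute for the heat-bath update of the site $x$. Its ingredients have been used before. Gaussian time averages that yield exact detailed balance are due to Chen, Kastoryano and Gily\'en \cite{CKG}, and we follow the variant of Ding, Li and Lin \cite{DLL}. The weight $1/\cosh 2\pi m$ appears in the Dirichlet forms of Park \cite{Park2}. Updates adapted to the on-site Hamiltonian occur in \cite{BMT,RS}. The contraction of oscillation seminorms is the method of \cite{AH,MZ,RSA}.

\subsection{Generators that preserve KMS states}

Let $|a\rangle$ be an orthonormal basis of eigenvectors of $\Phi_{\{x\}}$, with eigenvalues $\epsilon_a$, and let $\pi_a = \e{-\epsilon_a}/\sum_b\e{-\epsilon_b}$. Let $K_x(t)$ be the column with the $N_x^2$ entries
\be
K_{ab}(t) = \sqrt{\pi_a}\e{-\ii t(\epsilon_a-\epsilon_b)}\,\alpha_t\bigl(|a\rangle\langle b|\bigr).
\ee
Then $K_x(t) = \alpha_t\alpha^0_{-t}(K_x(0))$ and $K_x(t)^*K_x(t)=1$. The operator $K_x(0)^*OK_x(0)$ is the partial expectation of $O$ in the on-site Gibbs state; in particular, it commutes with $\caA_{\{x\}}$. We also have
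\be
\label{adj}
K_{ab}(t)^* = \e{-(\epsilon_a-\epsilon_b)/2}K_{ba}(t).
\ee
We introduce the maps
\be
Q^x_{s,t}(O) = K_x(s)^*[O,K_x(t)], \qquad \bar Q^x_{s,t}(O) = Q^x_{s,t}(O^*)^* = [K_x(t)^*,O]\,K_x(s),
\ee
and the functions
\be
f(z) = \sqrt{2/\pi}\e{-2z^2}, \qquad g(t,z) = \int_\bbR\frac{f(t-m)\,f(z-m)}{\cosh2\pi m}\,\dd m.
\ee
The function $g$ is entire in $z$. Since $\int\dd m/\cosh2\pi m=\frac12$, we have
\be
\label{g bounds}
\iint g(t,s\pm\tfrac\ii2)\,\dd s\,\dd t = \tfrac12, \qquad |g(t,s\pm\tfrac\ii2)| \leq \sqrt{\rm e}\;g(t,s).
\ee
Our generator is the bounded operator on $\caA$ given by
\be
\label{def L}
L_x(O) = \iint\Bigl(g(t,s+\tfrac\ii2)\,Q^x_{s,t}(O) + g(t,s-\tfrac\ii2)\,\bar Q^x_{s,t}(O)\Bigr)\dd s\,\dd t.
\ee
We write $L_x^\Lambda$, for $x\in\Lambda$, when $\alpha_t$ is replaced by $\alpha_t^\Lambda$. This operator leaves $\caA_\Lambda$ invariant. By Lemma \ref{lem dyn} and dominated convergence, $L_x^\Lambda\to L_x$ in operator norm as $\Lambda\nearrow\Gamma$.

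\begin{lemma}
\label{lem L}
\hfill
\begin{itemize}
\item[(a)] Every KMS state $\rho$ satisfies $\rho\circ L_x=0$.
\item[(b)] Every finite sum of the $L_x$, or of the $L_x^\Lambda$, generates a semigroup of contractions on $\caA$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $t$ and $O$. By \eqref{KMS}, the function
\[
F(s) = \rho\bigl(\bar Q^x_{s,t}(O)\bigr) = \sum_{a,b}\rho\bigl([K_{ab}(t)^*,O]\,K_{ab}(s)\bigr)
\]
extends to a bounded continuous function on $0\leq\operatorname{Im}s\leq1$, analytic in the interior. Using \eqref{adj} twice, we find
\be
\begin{split}
F(s+\ii) &= \sum_{a,b}\e{\epsilon_a-\epsilon_b}\rho\bigl(K_{ab}(s)\,[K_{ab}(t)^*,O]\bigr) \\
&= \sum_{a,b}\rho\bigl(K_{ba}(s)^*[K_{ba}(t),O]\bigr) = -\rho\bigl(Q^x_{s,t}(O)\bigr).
\end{split}
\ee
A shift of contour gives $\int g(t,s-\frac\ii2)F(s)\,\dd s = \int g(t,s+\frac\ii2)F(s+\ii)\,\dd s$. So the two terms of \eqref{def L} cancel under $\rho$.

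(b) Let $G(z) = f(t+\frac\ii4-z)f(s-\frac\ii4-z)$. We integrate $G(z)/\sinh2\pi z$ around the strip $|\operatorname{Im}z|\leq\frac14$. The only pole is at $0$, and we obtain
\be
g(t,s-\tfrac\ii2)+g(s,t+\tfrac\ii2) = \int_\bbR\frac{G(m+\frac\ii4)+G(m-\frac\ii4)}{\cosh2\pi m}\,\dd m = f(t+\tfrac\ii4)\,f(s-\tfrac\ii4).
\ee
After expanding the commutators in \eqref{def L}, the left side is the coefficient of $K_x(t)^*OK_x(s)$. Therefore $L_x(O) = W^*OW-DO-OD^*$, with
\[
W = \int f(s-\tfrac\ii4)K_x(s)\,\dd s, \qquad D = \iint g(t,s+\tfrac\ii2)K_x(s)^*K_x(t)\,\dd s\,\dd t.
\]
The Trotter formula shows that a finite sum of such maps generates a completely positive semigroup. It is unital because $L_x(1)=0$, so it consists of contractions. The same holds for $L_x^\Lambda$.
\end{proof}

\subsection{Contraction of oscillations}

Let $\Lambda$, $O$ and $(A_y)$ be as in Sect.\ \ref{sec comm}. For $x,y\in\Lambda$, we define
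\be
\caE_{xy}(O) = \begin{cases} \partial_yL^\Lambda_x(O)-L^\Lambda_x(\partial_yO) & \text{if } y\neq x, \\ \partial_xL^\Lambda_x(O)+\partial_xO & \text{if } y=x. \end{cases}
\ee

\begin{lemma}
\label{lem err}
If $J=J_2\leq\frac1{25}$, then $\sum_{x,y\in\Lambda}\|\caE_{xy}(O)\| \leq 0.98\,\nnorm O$.
\end{lemma}

\begin{proof}
We first estimate the same sum with $Q^x_{s,t}$ in place of $L_x^\Lambda$; the evolution is $\alpha^\Lambda$ throughout. For $y\neq x$,
\be
\partial_yQ^x_{s,t}(O)-Q^x_{s,t}(\partial_yO) = [A_y,K_x(s)^*]\,\partial K_x(t) + K_x(s)^*\,\partial\partial_yK_x(t).
\ee
We use Lemma \ref{lem K} (a), for the operators $A_y^*$, together with (b) and (c). The norms of these terms sum to at most
\be
\label{offdiag}
\bigl(4J|s|\e{J(|s|+|t|)}+12J|t|\e{3J|t|}\bigr)\,\ell.
\ee
For $y=x$, we have $\partial_xQ^x_{0,0}(O) = -\partial_xO$, since $K_x(0)^*OK_x(0)$ commutes with $A_x$. So the term to be estimated is $\partial_x$ applied to
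\be
Q^x_{s,t}(O)-Q^x_{0,0}(O) = K_x(s)^*\,\partial\bigl(K_x(t)-K_x(0)\bigr) + \bigl(K_x(s)-K_x(0)\bigr)^*\,\partial K_x(0).
\ee
By $\|\partial_x\|\leq2$ and Lemma \ref{lem K} (b), (d), (e), these terms contribute at most
\be
\label{diag}
\bigl(6J|t|\e{J|t|}+2J|s|\bigr)\,\ell.
\ee
The sum of \eqref{offdiag} and \eqref{diag} is at most $w(s,t)\,\ell$, where
\[
w(s,t) = 6J|s|\e{J(|s|+|t|)}+18J|t|\e{3J|t|}.
\]
Taking adjoints, and replacing $O$ and $A_y$ by $O^*$ and $A_y^*$, we get the same bound for $\bar Q^x_{s,t}$. It then follows from \eqref{g bounds} that
\be
\sum_{x,y}\|\caE_{xy}(O)\| \leq \sqrt{\rm e}\;\bbE(w)\,\ell,
\ee
where $\bbE$ is the expectation for the probability density $2g(t,s)$.

Each of $s$, $t$ is the sum of a variable with density $2/\cosh2\pi m$ and of an independent centered Gaussian of variance $\frac14$. So $\bbE(\e{\lambda t}) = \e{\lambda^2/8}/\cos\frac\lambda4$ for $|\lambda|<2\pi$. In particular, $\bbE(t^2) = \frac5{16}$ and $\bbE(\e{|t|}) \leq 2\,\bbE(\e{t})<2.34$. By the inequalities of Cauchy--Schwarz and Jensen,
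\be
\sqrt{\rm e}\;\bbE(w) \leq 24J\sqrt{\rm e}\;\bbE(t^2)^{1/2}\,\bbE\bigl(\e{6J|t|}\bigr)^{1/2} \leq 6\sqrt{5{\rm e}}\;J\,(2.34)^{3J}.
\ee
For $J\leq\frac1{25}$, this is less than $0.8848\times1.1075<0.98$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Let $c=0.98$, let $O\in\caA_{\Lambda_0}$ with $\Lambda_0$ finite, and let $\Lambda\supset\Lambda_0$. We consider
\[
O^\Lambda_u = \exp\Bigl(u\sum_{x\in\Lambda_0}L_x^\Lambda\Bigr)(O) \in \caA_\Lambda, \qquad u\geq0.
\]
For $y\in\Lambda$, the definition of $\caE_{xy}$ gives
\be
\label{evol}
\frac{\dd}{\dd u}\,\partial_yO^\Lambda_u = \Bigl(\sum_{x\in\Lambda_0\setminus\{y\}}L_x^\Lambda-1_{y\in\Lambda_0}\Bigr)\bigl(\partial_yO^\Lambda_u\bigr) + \sum_{x\in\Lambda_0}\caE_{xy}\bigl(O^\Lambda_u\bigr).
\ee
We have $\partial_yO=0$ unless $y\in\Lambda_0$. Duhamel's formula and Lemma \ref{lem L} (b) then imply
\[
\|\partial_yO^\Lambda_u\| \leq \e{-u}\delta_y(O) + \int_0^u\sum_{x\in\Lambda_0}\bigl\|\caE_{xy}\bigl(O^\Lambda_v\bigr)\bigr\|\,\dd v.
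\]
We sum over $y$, use Lemma \ref{lem err}, and take the supremum over the operators $A_y$. The result is $\nnorm{O^\Lambda_u} \leq \e{-u}\nnorm O+c\int_0^u\nnorm{O^\Lambda_v}\,\dd v$. By Gronwall's lemma,
\be
\nnorm{O^\Lambda_u} \leq \theta(u)\,\nnorm O, \qquad \theta(u) = \frac{\e{-u}+c\e{cu}}{1+c}.
\ee
Since $\theta(0)=1$ and $\theta'(0)=c-1<0$, we can fix $u>0$ with $\theta(u)<1$. This choice does not depend on $O$, $\Lambda_0$ or $\Lambda$.

Let $\Delta$ be the difference of two KMS states, and let $\mu$ be the smallest constant such that $|\Delta(O)|\leq\mu\nnorm O$ for all local $O$. By \eqref{tele}, we have $\mu\leq2$. As $\Lambda\nearrow\Gamma$, the observable $O^\Lambda_u$ converges in norm to $\exp(u\sum_{x\in\Lambda_0}L_x)(O)$. By Lemma \ref{lem L} (a),
\be
|\Delta(O)| = \lim_{\Lambda\nearrow\Gamma}\bigl|\Delta\bigl(O^\Lambda_u\bigr)\bigr| \leq \mu\,\theta(u)\,\nnorm O.
\ee
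Hence $\mu\leq\theta(u)\mu$, so $\mu=0$ and $\Delta=0$.
\end{proof}

We remark that all sites are damped in \eqref{evol} when $\Lambda=\Lambda_0$. The same argument then gives $\nnorm{O^\Lambda_u}\leq\e{-u/50}\nnorm O$. So finite systems relax to their Gibbs state at a rate that does not depend on the volume, the on-site terms, or the local dimensions.

The second power of $|X|$ enters through the initial value of $c_X$ in \eqref{system}. A term $\Phi_X$ appears in the generators of $|X|$ sites, and each of these generators acts back on the whole of $X$. A classical heat-bath update reads the other spins without changing them, which is why one power is enough in \eqref{Dob}.

\section{Expansion around the on-site Hamiltonians}
\label{sec exp}

In this section we prove Theorem \ref{thm exp}. Expansions in which the interaction terms are switched on one at a time are well known for finite quantum systems; see Park \cite{Park1} and Nguyen and Fern\'andez \cite{NF}. The equations we solve are those of Gruber and Kunz \cite{GK}. What has to be checked is that \textit{every} KMS state satisfies them, whatever the on-site terms.

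We rely on Araki's perturbation theory; see \cite{Ara}, \cite[Section 5.4.1]{BR} and \cite{DJP}. Let $\omega$ be a positive multiple of a KMS state at $\beta=1$. To each self-adjoint $P\in\caA$ is associated a positive functional $\omega^P$, with the following properties.
\begin{itemize}
\item[(A1)] $\omega^P$ is a multiple of a KMS state for the evolution perturbed by $P$, and $(\omega^P)^{P'} = \omega^{P+P'}$.
\item[(A2)] $\omega^P = \omega+\sum_{n\geq1}D_n(P,\dots,P)$, where the $D_n$ are multilinear and satisfy $\|D_n(P_1,\dots,P_n)\| \leq \omega(1)\prod_i\|P_i\|/n!$.
\item[(A3)] If $U$ is finite and the evolution acts on $\caA_U$ as conjugation by $\e{\ii tH}$, with $H\in\caA_U$, then $\omega^P(A) = \omega(1)\Tr(A\e{-H-P})/\Tr\e{-H}$ for all $A,P\in\caA_U$.
\end{itemize}

A \textit{family} is a collection $\caG$ of finite subsets of $\Gamma$, each having at least two elements. We write $\bar\caG$ for their union, and we set
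\be
\Phi_\caG = \sum_{X\in\caG}\Phi_X, \qquad w(\caG) = \prod_{X\in\caG}\bigl(\e{\varphi_X}-1\bigr).
\ee
A finite family is \textit{attached to} a set $T$ if each of its members is joined to $T$ by a chain of successively intersecting members. The empty family is included. With $r$ as in the theorem, let
\be
\xi = \frac{r+1}2, \qquad \kappa = \sup_x\sum_{X\ni x}r^{|X|-1}\varphi_X.
\ee
The hypothesis reads $\e{\kappa}<r/\xi$. Since $r\leq\xi^2$, it implies $\e{J_0}\leq\xi$.

\begin{lemma}
\label{lem tree}
For every finite set $T$,
\[
\sum_{\caG\text{ attached to }T}w(\caG)\,\xi^{|\bar\caG\setminus T|} \leq \e{\kappa|T|}.
\]
\end{lemma}

\begin{proof}
Let $R_m(T)$ be the sum restricted to families with at most $m$ members. We prove the bound for $R_m$ by induction; clearly $R_0=1$. Assigning each connected component of $\caG$ to one of the sites of $T$ that it contains, we see that $R_m(T)\leq\prod_{x\in T}R_m(\{x\})$. A nonempty family attached to $\{x\}$ consists of the members $X_1,\dots,X_n$ that contain $x$, with $n\geq1$, and of a smaller family attached to $(\cup_iX_i)\setminus\{x\}$. The induction hypothesis and $\xi\e{\kappa}\leq r$ give
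\be
R_m(\{x\}) \leq \prod_{X\ni x}\Bigl(1+\bigl(\e{\varphi_X}-1\bigr)\,r^{|X|-1}\Bigr) \leq \e{\kappa}.
\ee
In the last step we used that $1+(\e{\varphi}-1)a\leq\e{a\varphi}$ for $a\geq1$.
\end{proof}

Let $\rho$ be a KMS state. For finite $S$, let $V_S$ be the sum of all $\Phi_X$ with $|X|\geq2$ and $X\cap S\neq\emptyset$. We define $\rho_S = \rho^{-V_S}$ and $z(S) = \rho_S(1)$. Then $z(\emptyset)=1$ and, by (A2), $z(S)\leq\e{J_0|S|}\leq\xi^{|S|}$. For $A\in\caA_T$ and a finite family $\caG$, let
\be
\zeta(\caG,A) = \sum_{\caG'\subset\caG}(-1)^{|\caG\setminus\caG'|}\,\frac{\Tr\bigl(A\e{-H^0-\Phi_{\caG'}}\bigr)}{\Tr\e{-H^0}}.
\ee
Here $H^0$ is the sum of the on-site terms of any finite set containing $T\cup\bar\caG$, and the traces are taken over that set. These numbers do not depend on $\rho$.

\begin{lemma}
\label{lem GK}
We have $|\zeta(\caG,A)|\leq\|A\|\,w(\caG)$. If $S$ and $T$ are disjoint finite sets and $A\in\caA_T$, then
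\[
\rho_S(A) = \sum_\caG\zeta(\caG,A)\,z\bigl(S\cup T\cup\bar\caG\bigr).
\]
The sum is over the families attached to $T$ with $\bar\caG\cap S=\emptyset$, and it converges absolutely.
\end{lemma}

\begin{proof}
For a finite family $\caG$, let $\nabla_\caG\,\omega = \sum_{\caG'\subset\caG}(-1)^{|\caG\setminus\caG'|}\omega^{\Phi_{\caG'}}$. When (A2) is inserted, only the terms that contain every $\Phi_X$, $X\in\caG$, survive. Therefore
\be
\label{nabla}
\|\nabla_\caG\,\omega\| \leq \omega(1)\,w(\caG).
\ee
Applied to a finite system, this gives the bound on $\zeta$. Absolute convergence then follows from Lemma \ref{lem tree}. If $\caF$ is a family with $\sum_{X\in\caF}\varphi_X<\infty$, M\"obius inversion and continuity give the absolutely convergent expansion
\be
\label{mob}
\omega^{\Phi_\caF} = \sum_{\caK\subset\caF\text{ finite}}\nabla_\caK\,\omega.
\ee

Let $\Lambda\supset S\cup T$ be finite, and let $\caF$ be the family of sets that meet $\Lambda$ but not $S$. By (A1) and \eqref{mob}, $\rho_S = \sum_{\caK\subset\caF}\nabla_\caK\,\rho_\Lambda$. Given $\caK$, let $\caG$ consist of those members that are joined to $T$ by a chain in $\caK$ whose successive members intersect \textit{within} $\Lambda$. Let $U = S\cup T\cup(\bar\caG\cap\Lambda)$. For fixed $\caG$, the remainder $\caK\setminus\caG$ is an arbitrary finite family of sets that meet $\Lambda$ but not $U$. We sum over the remainder with the help of \eqref{mob}, and we obtain
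\be
\rho_S(A) = \sum_\caG(\nabla_\caG\,\rho_U)(A).
\ee
Every family in this sum is attached to $T$ and avoids $S$, and every such family with $\bar\caG\subset\Lambda$ occurs.

The evolution perturbed by $-V_U$ acts on $\caA_U$ through the on-site terms alone. So if $\bar\caG\subset\Lambda$, property (A3) shows that the term of $\caG$ equals $\zeta(\caG,A)\,z(S\cup T\cup\bar\caG)$. By \eqref{nabla}, each of the other terms is at most $\|A\|\,w(\caG)\,\xi^{|S\cup T\cup\bar\caG|}$ in absolute value. By Lemma \ref{lem tree}, their sum tends to $0$ as $\Lambda\nearrow\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm exp}]
Let $z$ and $z'$ correspond to two KMS states, and let
\[
\mu = \sup_S\xi^{-|S|}\,|z(S)-z'(S)| \leq 1.
\]
We apply Lemma \ref{lem GK} with $T=\{x\}$, $x\notin S$, and $A=1$. The empty family contributes $z(S\cup\{x\})$, so that
\be
z(S\cup\{x\}) = z(S)-\sum_{\caG\neq\emptyset}\zeta(\caG,1)\,z\bigl(S\cup\{x\}\cup\bar\caG\bigr).
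\ee
The same equation holds for $z'$, and $z(\emptyset)=z'(\emptyset)$. Lemma \ref{lem tree} then gives $\mu \leq (\xi^{-1}+\e{\kappa}-1)\,\mu$. Now $\xi^{-1}+\e{\kappa}-1 < (1+r)/\xi-1 = 1$, so $z=z'$. By Lemma \ref{lem GK} with $S=\emptyset$, the two states agree on all local observables.
\end{proof}

\section{Non-uniqueness for slowly growing weights}

The constant $\frac17$ of Corollary \ref{cor k} cannot be replaced by a number larger than $1$. Indeed, the Ising model with coupling $\lambda$ on the tree of degree $n+1$ has several Gibbs states when $n\tanh\lambda>1$, and $J_0=(n+1)\lambda$. We now show that some power of $|X|$ is needed in Theorem \ref{thm main}. The example is classical. It amplifies a small bias by majorities, an idea that was used for $g$-measures by Bramson and Kalikow \cite{BK}.

\begin{theorem}
\label{thm counter}
Let $0\leq p<\frac12$ and $\varepsilon>0$. There is an interaction of spins $\frac12$, with $J_1<\infty$ and $J_p<\varepsilon$, that has at least two KMS states at $\beta=1$.
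\end{theorem}

\begin{proof}
Let $k$ be odd, and let $\Gamma$ be the rooted tree in which every vertex $v$ has a set $C(v)$ of $k$ children. With $\sigma_v$ the third Pauli matrix at $v$, the nonzero terms are
\be
\Phi_{\{v\}\cup C(v)} = -\lambda\,\sigma_vM_v, \qquad M_v = \operatorname{sign}\sum_{u\in C(v)}\sigma_u, \qquad \lambda = 2/\sqrt k.
\ee
Each site belongs to at most two terms, so $J_p\leq4(k+1)^p/\sqrt k$. This is less than $\varepsilon$ for large $k$.

Let $G(m)$ be the expectation of the majority of $k$ independent signs with mean $m$. We have $G(0)=0$, $G(1)=1$, and
\[
G'(0) = k\binom{k-1}{(k-1)/2}2^{1-k} \sim \sqrt{2k/\pi}.
\]
For large $k$ we get $G'(0)\tanh\lambda>1$, so the equation $m = G(m)\tanh\lambda$ has a solution $m\in(0,1)$.

Consider the Gibbs state of the tree cut at depth $n$, with an additional term $\mp\operatorname{artanh}(m)\,\sigma_u$ at each vertex of depth $n$. The factor $\e{\lambda\sigma_vM_v}/(2\cosh\lambda)$ is a probability distribution for $\sigma_v$, given the spins of the children. So the spins at depth $n$ are independent with mean $\pm m$, and by induction the same is true at each smaller depth. All terms commute, so the additional fields do not affect the evolution of a given local observable when $n$ is large. Limit points of these states are therefore KMS states, and the expectation of the spin at the root is $\pm m$.
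\end{proof}

Since no geometry enters the norms, the example can be placed on $\bbZ^d$ by any bijection; it is not translation invariant. Let $p_*$ be the infimum of the exponents $p\geq0$ for which smallness of $\beta J_p$ implies uniqueness for all interactions with $J_1<\infty$. Theorems \ref{thm main} and \ref{thm counter} show that $\frac12\leq p_*\leq2$. A quantum version of \eqref{Dob} would give $p_*\leq1$, and this remains open.

\begin{thebibliography}{99}

\bibitem{AH}
M.~Aizenman, R.~Holley,
{\em Rapid convergence to equilibrium of stochastic Ising models in the Dobrushin Shlosman regime},
in Percolation Theory and Ergodic Theory of Infinite Particle Systems, Springer (1987)

\bibitem{Ara}
H.~Araki,
{\em Relative Hamiltonian for faithful normal states of a von Neumann algebra},
Publ. RIMS 9, 165--209 (1973)

\bibitem{BLMT}
A.~Bakshi, A.~Liu, A.~Moitra, E.~Tang,
{\em A Dobrushin condition for quantum Markov chains: Rapid mixing and conditional mutual information at high temperature},
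arXiv:2510.08542

\bibitem{BMT}
A.~Bakshi, A.~Moitra, X.~Tan,
{\em Algorithmic aspects of the Fermi--Hubbard model},
arXiv:2604.08408

\bibitem{Ber}
T.~Bergamaschi,
{\em Fast mixing of all-to-all quantum systems at high temperatures},
arXiv:2606.26090

\bibitem{BDP}
N.~Bertoni, G.~De Palma,
{\em Rapid mixing for Gibbs samplers for quantum spin systems with all-to-all interactions},
arXiv:2610.40361

\bibitem{BK}
M.~Bramson, S.~Kalikow,
{\em Nonuniqueness in $g$-functions},
Israel J. Math. 84, 153--160 (1993)

\bibitem{BR}
O.~Bratteli, D.W.~Robinson,
{\em Operator Algebras and Quantum Statistical Mechanics 2},
2nd edition, Springer (1997)

\bibitem{CKG}
C.-F.~Chen, M.J.~Kastoryano, A.~Gily\'en,
{\em An efficient and exact noncommutative quantum Gibbs sampler},
arXiv:2311.09207

\bibitem{DJP}
J.~Derezi\'nski, V.~Jak\v si\'c, C.-A.~Pillet,
{\em Perturbation theory of $W^*$-dynamics, Liouvilleans and KMS-states},
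Rev. Math. Phys. 15, 447--489 (2003)

\bibitem{DLL}
Z.~Ding, B.~Li, L.~Lin,
{\em Efficient quantum Gibbs samplers with Kubo--Martin--Schwinger detailed balance condition},
arXiv:2404.05998

\bibitem{Dob}
R.L.~Dobrushin,
{\em The problem of uniqueness of a Gibbsian random field and the problem of phase transitions},
Funct. Anal. Appl. 2, 302--312 (1968)

\bibitem{DM}
R.L.~Dobrushin, M.R.~Martirosyan,
{\em Possibility of high-temperature phase transitions due to the many-particle nature of the potential},
Theor. Math. Phys. 75, 443--448 (1988)

\bibitem{DPV1}
N.~Drago, L.~Pettinari, C.J.F.~van de Ven,
{\em Classical and quantum KMS states on spin lattice systems},
arXiv:2406.12342

\bibitem{DPV2}
N.~Drago, L.~Pettinari, C.J.F.~van de Ven,
{\em Subcriticality at high temperatures in spin lattice systems},
arXiv:2511.12651

\bibitem{FU}
J.~Fr\"ohlich, D.~Ueltschi,
{\em Some properties of correlations of quantum lattice systems in thermal equilibrium},
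J. Math. Phys. 56, 053302 (2015); arXiv:1412.2534

\bibitem{GK}
C.~Gruber, H.~Kunz,
{\em General properties of polymer systems},
Commun. Math. Phys. 22, 133--161 (1971)

\bibitem{LR}
E.H.~Lieb, D.W.~Robinson,
{\em The finite group velocity of quantum spin systems},
Commun. Math. Phys. 28, 251--257 (1972)

\bibitem{MZ}
A.W.~Majewski, B.~Zegarlinski,
{\em Quantum stochastic dynamics I: Spin systems on a lattice},
Math. Phys. Electron. J. 1 (1995)

\bibitem{NF}
T.X.~Nguyen, R.~Fern\'andez,
{\em High-temperature cluster expansion for classical and quantum spin lattice systems with multi-body interactions},
arXiv:2307.10742

\bibitem{Park1}
Y.M.~Park,
{\em The cluster expansion for classical and quantum lattice systems},
J. Stat. Phys. 27, 553--576 (1982)

\bibitem{Park2}
Y.M.~Park,
{\em Construction of Dirichlet forms on standard forms of von Neumann algebras},
Infin. Dimens. Anal. Quantum Probab. Relat. Top. 3, 1--14 (2000)

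\bibitem{RS}
C.~Rouz\'e, D.~Stilck Fran\c ca,
{\em Rapid mixing of Gibbs samplers via quantum Dobrushin--Shlosman conditions},
arXiv:2610.03578

\bibitem{RSA}
C.~Rouz\'e, D.~Stilck Fran\c ca, \'A.M.~Alhambra,
{\em Optimal quantum algorithm for Gibbs state preparation},
arXiv:2411.04885

\bibitem{Sim}
B.~Simon,
{\em A remark on Dobrushin's uniqueness theorem},
Commun. Math. Phys. 68, 183--185 (1979)

\bibitem{Wes}
M.~Wesle,
{\em A counterexample to the weak Gibbs and regularity conjectures},
arXiv:2611.06617

\end{thebibliography}
\end{document}
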